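\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\setlist{itemsep=2pt,topsep=5pt}
\title{GNS Conjecture 1.8 fails for every exponent\\ and every attainable index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjecture 1.8 of Gabrielov, Novikov, and Shapiro (GNS) bounds the critical
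points of a potential of $\ell$ unit charges, index by index, by effective
Voronoi cells. Counterexamples are known for the Coulomb exponent. We show
that, for every exponent and every dimension $n\geq2$, the inequality fails
by an unbounded amount in each Morse index that can occur. For the Coulomb
potential in $\R^3$, we find $\ell$ unit charges with fewer than $12\ell$
Voronoi cells and at least $c\ell^{3/2}$ nondegenerate critical points, so
no constant factor repairs the conjecture. On a proper subspace, a single
effective cell allows arbitrarily many critical points. With unequal
positive charges we obtain $(1/4-o(1))\ell^2$ Coulomb equilibria, a
quadratic lower bound in Maxwell's problem.
\end{abstract}

\tableofcontents

\section{Setting, results, and conventions}

For distinct sites $A_1,\dots,A_\ell\in\R^n$ and an exponent $\alpha>0$, put
\begin{equation}
 V(x)=\sum_{i=1}^{\ell}\zeta_i|x-A_i|^{-2\alpha},\qquad \zeta_i>0.
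\end{equation}
The Coulomb exponent is $\alpha=1/2$. Charges are unit, $\zeta_i=1$, unless
other values are specified. Let $a_\alpha^j$ count the nondegenerate
critical points of $V$ with $j$ negative Hessian eigenvalues, and let
$\sharp^j$ count the effective Voronoi cells of dimension $j$. For an affine
subspace $L$, define $a_{\alpha,L}^j$ in the same way from $V|_L$, and let
$\sharp_L^j$ count the cells that are effective relative to $L$ and meet it
in dimension $j$. Parts (a) and (b) of Conjecture~1.8 in~\cite{GNS} predict
\begin{equation}\label{eq:conj}
 a_\alpha^j\leq\sharp^j
 \qquad\text{and}\qquad
 a_{\alpha,L}^j\leq\sharp_L^j
\end{equation}
for generic data and $\alpha\geq1/2$. Building on an example of
Edelsbrunner--Fillmore--Oliveira (EFO)~\cite{EFO}, Duan~\cite{Duan}
disproved both parts at $\alpha=1/2$.

Call an index $j\in\{0,\dots,n\}$ \emph{admissible} if
\begin{equation}
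 n-2\alpha-2<j<n\qquad\text{or}\qquad j=n>2\alpha+2.
\end{equation}
Call a configuration \emph{regular} if it is generic in the sense of GNS and
all critical points of $V$ are nondegenerate. When $L$ is given, we also
require that $L$ meet the Voronoi diagram generically and that $V|_L$ be
Morse. In the following theorem, $c$ and $C$ are positive constants
depending only on $n$ and $\alpha$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\alpha>0$, and consider unit charges in $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j$ is not admissible, then $a_\alpha^j=0$ for every configuration.
If $j$ is admissible, there are regular configurations with $\ell$
arbitrarily large and
\[
 a_\alpha^j\geq\sharp^j+c\ell .
\]
For $j<n$ they can be chosen with the smallest possible Voronoi counts,
\begin{equation}\label{eq:minimal}
 (\sharp^0,\dots,\sharp^n)=(0,\dots,0,\ell-1,\ell).
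\end{equation}
\item If $n\geq3$ and $\alpha\geq1/2$, there are regular configurations with
$\ell$ arbitrarily large and
\[
 \sum_j\sharp^j\leq C\ell,\qquad
 a_\alpha^{n-2},\ a_\alpha^{n-1}\geq c\ell^{\gamma},\qquad
 \gamma=\begin{cases}3/2,&\alpha=1/2,\\ 1+1/(3\alpha+3),&\alpha>1/2.\end{cases}
\]
If $\alpha>1/2$ and the index $n$ is admissible, then $a_\alpha^n/\sharp^n$
is also unbounded on regular configurations.
\item Let $1\leq d=\dim L<n$. If $j\leq d-2\alpha-2$, then
$a_{\alpha,L}^j=0$ for every configuration. For every $K$ there is a regular
configuration with
\[
 (\sharp_L^0,\dots,\sharp_L^d)=(0,\dots,0,1)
\]
and $a_{\alpha,L}^j\geq K$ for all the remaining $j\in\{0,\dots,d\}$.
\end{enumerate}
\end{theorem}

Thus, for $n\geq2$ and $\dim L\geq1$, an inequality in \eqref{eq:conj} holds
for all generic configurations only when its left side is always zero. In
the conjectured range $\alpha\geq1/2$, the weaker bound
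$a_\alpha^j\leq C\sharp^j+C$ also fails in every admissible index, with two
possible exceptions: $(n,j)=(2,1)$, and $j=n\geq4$ at $\alpha=1/2$. Neither
concerns $\R^3$.

The Coulomb construction gives more when the charges may differ.

\begin{theorem}\label{thm:quadratic}
For all integers $m\geq2$ and $M\geq1$, there are $2m^2+M$ positive charges
in $\R^3$ whose Coulomb potential is Morse and has at least $m(m-1)(2M-1)$
critical points. In particular, $\ell$ positive charges can have at least
$\ell^2/4-O(\ell^{3/2})$ nondegenerate equilibria.
\end{theorem}

The constructions occupy Sections~\ref{sec:chains}--\ref{sec:quadratic}, and
the vanishing statements are proved in Section~\ref{sec:survive}. No proof
relies on machine computation.

\subsection{Voronoi terminology}

We follow~\cite{GNS}. A cell $S$ consists of all points with a given set
$\NS(S)$ of nearest sites. It is effective if it meets $\conv\NS(S)$, and
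effective relative to $L$ if it meets $\conv\pi_L\NS(S)$, where $\pi_L$ is
orthogonal projection. Genericity means that each cell of codimension $k$
has $k+1$ nearest sites and misses the relative boundary of their convex
hull. Generic intersection with $L$ imposes the same conditions, with the
projected hull, on the cells that $L$ meets, together with transversality.

Always $\sharp^n=\ell$. Also $\sharp^{n-1}\geq\ell-1$, because the closed
ball whose diameter is an edge of a Euclidean minimum spanning tree contains
no third site. This is why \eqref{eq:minimal} is minimal.

\subsection{What earlier work gives}

GNS Theorem~1.7 gives equality in \eqref{eq:conj}, for cells of positive
codimension, once $\alpha$ exceeds a threshold depending on the
configuration. EFO found that the vertices of a truncated octahedron have
more index-one Coulomb equilibria than effective one-cells. That
configuration is not generic. Duan~\cite[Theorem~1.1]{Duan} certified by
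computer a generic perturbation of its 24 sites with
$a_{1/2}^1\geq18>14=\sharp^1$. For each $d\geq1$, Duan also found a
$d$-plane in $\R^{d+2}$ with $a_{1/2,L}^{d-1}\geq2>1=\sharp_L^{d-1}$.
Additive repairs, multiplicative repairs, and a threshold independent of the
configuration are left undecided in~\cite[Section~5]{Duan}.
Theorem~\ref{thm:main} rules out all three.

In Maxwell's problem, EFO obtained $(25/7-o(1))\ell$ equilibria from $\ell$
unit charges. Arathoon, Ball, and Kvalheim~\cite{ABK} disproved Maxwell's
bound $(\ell-1)^2$ at $\ell=5$ and obtained $10\ell-O(1)$ equilibria from
unequal positive charges. Binyamini, Kiro, Logunov, Novikov, and
Zakharov~\cite[Section~1]{BKLNZ} report knowing no superlinear example. The
upper bounds in~\cite{EFO,EP} are exponential.

We borrow two devices from these papers. One is the repetition of a
configuration at widely separated places, as in~\cite{EFO}. The other is the
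rescaling of a potential to a harmonic polynomial, with small charges added
on successive scales, as in~\cite{ABK}.

\section{Perturbation tools}\label{sec:tools}

With $\lambda_i=\zeta_i|x-A_i|^{-2\alpha-2}$ and $u_i=(A_i-x)/|A_i-x|$, we have
\begin{equation}\label{eq:hessian}
 \nabla V=2\alpha\sum_i\lambda_i(A_i-x),\qquad
 D^2V=2\alpha\sum_i\lambda_i\bigl((2\alpha+2)u_iu_i^T-I\bigr).
\end{equation}
A nondegenerate critical point persists, with its index, under $C^2$-small
perturbations. We use the following operations freely.
\begin{itemize}
\item \emph{Splitting.} Positive charges can be approximated by rational
ones, multiplied by a common denominator, and split into clusters of unit
charges. Any finite set of nondegenerate critical points survives.
\item \emph{Copying.} In a union of sufficiently distant translates of given
configurations, any prescribed finite set of nondegenerate critical points
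of each translate survives.
\item \emph{Embedding.} If the sites lie in $\R^k\subset\R^n$, then by
\eqref{eq:hessian} a nondegenerate critical point of index $j$ in $\R^k$ is
one of index $j+n-k$ in $\R^n$.
\end{itemize}

Call a nonempty set $\sigma$ of labels \emph{active} if some point of
$\conv\{\pi_LA_i:i\in\sigma\}$, called a \emph{witness}, has every $A_i$ with
$i\in\sigma$ among its nearest sites. Coincident sites are permitted in this
definition. Write $E_L$ for the number of active sets, and $E=E_{\R^n}$.
Embedding does not change $E$. The set $\NS(S)$ is active for each effective
cell $S$, so
\begin{equation}\label{eq:active}
 \sum_j\sharp^j\leq E,\qquad \sum_j\sharp_L^j\leq E_L .
\end{equation}

\begin{lemma}\label{lem:regular}
For fixed positive charges and fixed $L$, almost every choice of sites is
regular. A sufficiently small perturbation of the sites creates no new
active set.
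\end{lemma}

\begin{proof}
Genericity holds if the following is true both for $L$ and for $\R^n$ in
place of $L$. Any $k\leq\dim L+1$ projected sites are affinely independent;
the point of their affine hull equidistant from the $k$ sites has nonzero
barycentric coordinates; and no point of $L$ is equidistant from $\dim L+2$
sites. These conditions exclude only a proper algebraic set.

For the Morse property we use the usual transversality
argument~\cite{MC,Duan}. By \eqref{eq:hessian}, the derivative of
$\nabla V(x)$ with respect to $A_1$ is invertible. Hence the gradients of
$V$ and $V|_L$ are submersions as functions of $(A,x)$, and parametric
transversality applies. Finally, the activity of a given $\sigma$ is a
closed condition on the sites, since witnesses subconverge to a witness.
\end{proof}

Critical points lie in the convex hull of the sites and do not accumulate at
a site, so a regular configuration has finitely many. We also need the
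standard perturbation lemma for critical manifolds.

\begin{lemma}\label{lem:bott}
Let $N$ be a manifold of critical points of a smooth function $F$, with
nondegenerate normal Hessian of index $i$. Let $G$ be smooth, and let $p$ be
a nondegenerate critical point of $G|_N$ of index $i'$. For small $\delta>0$,
the function $F+\delta G$ has a nondegenerate critical point of index $i+i'$,
which tends to $p$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Take coordinates $(u,v)$ with $N=\{v=0\}$. The equation
$\partial_v(F+\delta G)=0$ has a smooth solution $v=O(\delta)$. Substitution
gives $F(p)+\delta G(u,0)+O(\delta^2)$ in $C^2$. The Hessian of this reduced
function is the Schur complement of the normal Hessian.
\end{proof}

\section{Monotone chains and the indices below \texorpdfstring{$n$}{n}}\label{sec:chains}

\subsection{The Voronoi counts of a chain}

Call $A_1,\dots,A_\ell$ a \emph{chain} if each coordinate of $A_i$ increases
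strictly with $i$. This is an open condition. It is preserved by splitting
and by copying along the direction $\mathbf1=(1,\dots,1)$.

\begin{lemma}\label{lem:chain}
Every generic chain satisfies \eqref{eq:minimal}.
\end{lemma}

\begin{proof}
Let $\sigma$ be active, with witness $p=\sum_{i\in\sigma}\mu_iA_i$ at
distance $r$ from its nearest sites. The identity
$\sum\mu_i|A_i-x|^2=r^2+|x-p|^2$ shows that $\overline B(p,r)$ is the unique
smallest ball containing the sites of $\sigma$. Put $a=\min\sigma$ and
$b=\max\sigma$. For $a<i<b$ we have $(A_i-A_a)\cdot(A_b-A_i)>0$, so $A_i$ is
interior to the ball with diameter $A_aA_b$. That ball contains the sites of
$\sigma$ and has radius at most $r$. It therefore equals $\overline B(p,r)$,
which has no site in its interior. Hence $b\leq a+1$, and only singletons
and consecutive pairs can be active.
\end{proof}

\subsection{Chains with a prescribed index}

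\begin{proposition}\label{prop:chain}
For every admissible $j<n$, there are regular chains with $\ell$ arbitrarily
large and $a_\alpha^j\geq\sharp^j+c\ell$.
\end{proposition}

\begin{proof}
Put $q=n-j$, so that $1\leq q<2\alpha+2$. For $T,R,\eta>0$ define
\[
 B_i=\sum_{k=1}^iT^ke_k\quad(1\leq i\leq q),\qquad
 B_\pm=\pm R\mathbf1-\frac1{2\eta}\sum_{i=1}^qB_i .
\]
Give $B_i$ the charge $|B_i|^{2\alpha+2}$ and $B_\pm$ the charge
$\eta|B_\pm|^{2\alpha+2}$. At the origin, $\lambda_i=1$ and
$\lambda_\pm=\eta$, so the origin is critical by \eqref{eq:hessian}. As
$T\to\infty$ and $\eta\to0$, we have $u_i\to e_i$ and, uniformly in $R$,
\[
 \frac1{2\alpha}D^2V(0)\longrightarrow(2\alpha+2)\Pi_q-qI,
\]
where $\Pi_q$ projects onto the first $q$ coordinates. The limit is
nonsingular of index $j$. Fix suitable $T$ and $\eta$, and take $R$ so large
that $B_-\leq B_1\leq\dots\leq B_q\leq B_+$ in every coordinate.

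A small perturbation followed by splitting gives a chain of some number
$\ell_0$ of unit charges with $a_\alpha^j\geq1$. Taking $K$ copies and using
Lemma~\ref{lem:regular}, we get a regular chain with $\ell=K\ell_0$ and
$a_\alpha^j\geq K$. This suffices for $j\leq n-2$, where $\sharp^j=0$.

For $j=n-1$, first apply the construction in the plane with $q=2$. It gives
a regular planar chain with $a_\alpha^0\geq K$. The gradient has winding
number one around each site and around a large circle, so
\begin{equation}\label{eq:euler}
 a_\alpha^0-a_\alpha^1+a_\alpha^2=1-\ell .
\end{equation}
There are thus at least $\ell-1+K$ saddles. Embed the plane in $\R^n$ and
perturb to a regular chain. Then
$a_\alpha^{n-1}\geq\ell-1+K=\sharp^{n-1}+K$.
\end{proof}

\subsection{A Coulomb counterexample with nine charges}

In the $(x,y)$-plane, put charge $4$ at each of $(\pm1,0)$ and charge $1$ at
$(0,1)$, and take $\alpha=1/2$. For $x=0$ and $y<1$ we have $V_x=0$ and
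\[
 V_y=\frac1{(1-y)^2}-\frac{8y}{(1+y^2)^{3/2}},\qquad
 V_{xx}=\frac{8(2-y^2)}{(1+y^2)^{5/2}}-\frac1{(1-y)^3}.
\]
Here $V_y(0,1/4)<0<V_y(0,2/5)$, and $V_{xx}>10-5$ for $1/4\leq y\leq2/5$.
The minimum of $V$ on a thin rectangle $[-\delta,\delta]\times[1/4,2/5]$ is
therefore attained only in the interior. This property survives small
perturbations.

In the orthonormal coordinates $(x\pm y)/\sqrt2$, the three sites are weakly
increasing. Split them into a regular chain of nine unit charges. By
\eqref{eq:euler}, embedding and a further perturbation give a regular chain
in $\R^3$ with
\[
 a_{1/2}^1\geq1>0=\sharp^1,\qquad a_{1/2}^2\geq9>8=\sharp^2 .
\]

\section{More local maxima than charges}\label{sec:maxima}

In this section $n>2\alpha+2$. Since $\sharp^n=\ell$, a violation in index
$n$ needs more than one local maximum per charge. We first obtain one per
charge from a screw symmetry.

\subsection{An infinite screw}

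Let $v_1,\dots,v_n$ be the unit vertex vectors of a regular simplex centered
at $0\in\R^{n-1}$, extended by $v_{k+n}=v_k$. For a large integer $m$, put
$h=2\pi/(nm)$ and $A_k=(kh,v_k)$ for $k\in\Z$. At $x=(t,y)\in\R\times\R^{n-1}$
define the absolutely convergent sum
\[
 W(t,y)=\sum_{k\in\Z}\bigl(|x-A_k|^{-2\alpha}-|A_k|^{-2\alpha}\bigr).
\]
It is invariant under the isometry $(t,y)\mapsto(t+h,Oy)$, where $O$ is the
orthogonal map with $Ov_k=v_{k+1}$.

\begin{lemma}\label{lem:screw}
For large $m$, the function $W$ has a strict local maximum away from the sites.
\end{lemma}

\begin{proof}
Put $\omega=e^{2\pi i/n}$. Up to an additive constant, the Fourier series in
$t$ is
\begin{equation}\label{eq:fourier}
 \frac{2\pi}mW=U(y)+\sum_{s\neq0}\sum_{k=1}^n\omega^{-sk}e^{ismt}
 G\bigl(|s|m,|y-v_k|\bigr).
\end{equation}
Here $U(y)=\sum_{k=1}^nu(|y-v_k|)$, where $u(1)=0$ and $u'(r)$ is a negative
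multiple of $r^{-2\alpha}$. By Basset's integral and the asymptotics of the
Bessel function $K_\nu$~\cite[10.32.11 and 10.40.2]{DLMF},
\begin{align*}
 G(\xi,r)=\int_\R\frac{\cos\xi t\,dt}{(t^2+r^2)^\alpha}
 &=\frac{2\sqrt\pi}{\Gamma(\alpha)}
 \Bigl(\frac\xi{2r}\Bigr)^{\alpha-1/2}K_{\alpha-1/2}(\xi r)\\
 &=c_\alpha\xi^{\alpha-1}r^{-\alpha}e^{-\xi r}\bigl(1+O(1/\xi)\bigr),
\end{align*}
with $c_\alpha>0$, uniformly for complex $r$ with $|r-1|\leq1/2$. Since
$n-2>2\alpha$, we have $u''+(n-2)u'/r<0$, and hence $\Delta U<0$. The
symmetries of the simplex then give $U(y)=-\kappa|y|^2/2+O(|y|^3)$ with
$\kappa>0$.

Put $r_m=c_\alpha m^{\alpha+1}e^{-m}$. Let $\Phi_m(z,Y)$ be $m^2$ times the
right side of \eqref{eq:fourier}, written in the variables $z=r_me^{imt}$ and
$Y=my$. We continue it holomorphically to $r_m/2<|z|<1$ and
$Y\in\C^{n-1}$, $|Y|<1$. On this domain the continuation of $m|y-v_k|$ is
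$m-v_k\cdot Y+O(1/m)$. The terms with $s\geq2$ and $s\leq-1$ are bounded,
respectively, by
\[
 Cm^{\alpha+1}s^{\alpha-1}(Cm^{-\alpha-1})^s
 \qquad\text{and}\qquad
 Cm^{\alpha+1}|s|^{\alpha-1}(Ce^{-m})^{|s|}.
\]
Their sum tends to zero. Hence $\Phi_m-\Phi\to0$ uniformly, where
\[
 \Phi(z,Y)=-\frac\kappa2Y\cdot Y+z\sum_{k=1}^n\omega^{-k}e^{v_k\cdot Y}.
\]

Fix a small $z_0>0$. By Cauchy's estimates, for large $m$ and
$r_m/2<|z|<z_0$, the map $Y\mapsto Y+\kappa^{-1}\nabla_Y\Phi_m$ is a
contraction of the ball $|Y|\leq1/2$ into its interior. Its fixed point
$Y_m(z)$ is holomorphic. It converges to the corresponding fixed point
$Y(z)$ for $\Phi$, which is holomorphic in $|z|<z_0$ with $Y(0)=0$. For
$|z|=r_m$, the function $\Phi_m$ is real and strictly concave on the real
ball, and $Y_m(z)$ is its maximum point. Consequently
\[
 g_m(t)=\max_{|y|\leq1/(2m)}W(t,y)
\]
is real analytic and is attained at a unique interior point. It is also
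periodic. If it is nonconstant, it has a strict local maximum, and so does $W$.

Suppose that $g_m$ is constant for infinitely many $m$. For these $m$, the
function $\Phi_m(z,Y_m(z))$ is constant on a circle, hence on the annulus.
Thus $\Phi(z,Y(z))$ is constant. Differentiation gives
$\sum_k\omega^{-k}e^{y_k}=0$, where $y_k=v_k\cdot Y(z)$. Now take the scalar
product of $\nabla_Y\Phi=0$ with $v_k$. Since
$v_k\cdot v_l=(n\delta_{kl}-1)/(n-1)$, we obtain
\[
 y_k=\beta z\omega^{-k}e^{y_k},\qquad \beta=\frac n{(n-1)\kappa}.
\]
Lagrange inversion gives $y_k=\sum_{s\geq1}s^{s-1}(\beta z\omega^{-k})^s/s!$.
The coefficient of $z^n$ in $\sum_ky_k$ is then $n^n\beta^n/n!\neq0$. This
contradicts $\sum_kv_k=0$.
\end{proof}

\subsection{Closing the screw}

\begin{proposition}\label{prop:maxima}
If $n>2\alpha+2$, there are regular configurations with $\ell$ arbitrarily
large and $a_\alpha^n\geq(1+c)\ell$.
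\end{proposition}

\begin{proof}
Fix $m$ as in Lemma~\ref{lem:screw}. Take $n$ successive images of a strict
local maximum under the screw motion. Surround each by a closed ball of
radius less than $h/3$, free of sites, such that $W$ is larger at the center
than anywhere on the boundary. For a large integer $N$, put $R=N/m$ and
\[
 \Psi(t,y)=\bigl((R+y_1)\sin(t/R),\ (R+y_1)\cos(t/R)-R,\ y_2,\dots,y_{n-1}\bigr).
\]
The points $\Psi(A_k)$ form a set of $\ell_0=nN$ sites, invariant under a
rotation of order $N$. As $N\to\infty$, the map $\Psi$ tends locally to the
identity. Moreover, $|\Psi(A_k)|$ is at least a fixed positive multiple of
$|k|$ for $|k|\leq nN/2$. By dominated convergence of the gradients, the
potential of these sites tends to $W$, modulo constants, uniformly on the
$n$ balls.

For large $N$, rotation therefore gives $\ell_0$ disjoint balls, in each of
which the central value exceeds all boundary values. After a small
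perturbation to a regular configuration, $a_\alpha^n\geq\ell_0$.

Place $n+1$ translates of this configuration at the vertices of a very large
regular simplex in $\R^n$. After rescaling, the potential near the center
approaches that of $n+1$ equal charges. The latter is critical at the
center, and by \eqref{eq:hessian} its Hessian there is a positive multiple of
$(2\alpha+2-n)I$. We obtain $\ell_1=(n+1)\ell_0$ charges with at least
$\ell_1+1$ nondegenerate local maxima. Copying and Lemma~\ref{lem:regular}
finish the proof, with $c=1/\ell_1$.
\end{proof}

\section{Superlinear counts for unit charges}\label{sec:super}

\subsection{A harmonic polynomial with many critical points}

Let $P_d$ be the Legendre polynomial. For $1\leq m<d$, consider the
homogeneous harmonic polynomial on $\R^3$ given in spherical coordinates by
\[
 H_{d,m}=r^d\sin^m\theta\;P_d^{(m)}(\cos\theta)\cos m\phi .
\]

\begin{lemma}\label{lem:lines}
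The polynomial $H_{d,m}$ is critical along $m(d-m)$ lines through the origin,
none contained in the plane $x_2=0$. Away from the origin, its normal Hessian
along these lines is nondegenerate of index one.
\end{lemma}

\begin{proof}
The polynomial $P_d^{(m)}$ has $d-m$ simple zeros in $(-1,1)$. On the unit
sphere, the corresponding parallels cross the $2m$ meridians $\cos m\phi=0$.
Each crossing is a nondegenerate saddle with value zero. The crossings come
in antipodal pairs, and homogeneity gives the lines. On these meridians
$\sin\phi\neq0$.
\end{proof}

\begin{lemma}\label{lem:cubic}
For $d\geq6$, some harmonic polynomial of degree at most $d$ on $\R^3$ has at
least $\lfloor d^2/4\rfloor(d-5)/2$ nondegenerate critical points of each of
the indices one and two.
\end{lemma}

\begin{proof}
Take $m=\lfloor d/2\rfloor$ and $G=\re(1+x_1+ix_2)^d$. On each line of
Lemma~\ref{lem:lines}, the function $G$ has the form $\re(1+ta)^d$ with
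$a\notin\R$. Its derivative is a positive function times
\[
 \cos\bigl(\arg a+(d-1)\arg(1+ta)\bigr).
\]
As $t$ runs over $\R$, the argument of $1+ta$ has nonzero derivative and
sweeps an open interval of length $\pi$. So there are at least $d-2$
nondegenerate critical points on the line, alternately maxima and minima. At
least $(d-5)/2$ of each kind differ from the origin. Apply
Lemma~\ref{lem:bott} to $H_{d,m}+\delta G$.
\end{proof}

\subsection{The Coulomb exponent}

Points $A_1,\dots,A_\ell\in S^2$ form a spherical $t$-design if their average
agrees with the spherical mean on all polynomials of degree at most $t$.
Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved that there is an
absolute constant $C_0$ such that a $t$-design of $\ell$ points in $S^2$
exists for every $\ell\geq C_0t^2$.

\begin{proposition}\label{prop:coulomb}
For every large $\ell$, there is a regular configuration of $\ell$ unit
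charges in $\R^3$ with fewer than $12\ell$ Voronoi cells, with $E<12\ell$,
and with $a_{1/2}^1,a_{1/2}^2\geq c\ell^{3/2}$.
\end{proposition}

\begin{proof}
Let $d$ be the largest integer with $C_0(2d)^2\leq\ell$. Let $\mathcal H$ be
the space of harmonic polynomials of degree at most $d$ that vanish at the
origin. For sites on the unit sphere,
\[
 V(x)=\ell+J_A(x)+O(|x|^{d+1}),\qquad
 J_A(x)=\sum_{i=1}^\ell\sum_{k=1}^d|x|^kP_k\bigl(A_i\cdot x/|x|\bigr)\in\mathcal H .
\]
Give $\mathcal H$ the inner product for which different degrees are
orthogonal and which, in degree $k$, is $2k+1$ times the spherical mean of
the product. The reproducing property of $P_k$ gives
\begin{equation}\label{eq:reproduce}
 \langle J_A,Y\rangle=\sum_iY(A_i)\qquad(Y\in\mathcal H).
\end{equation}

At a $2d$-design we therefore have $J_A=0$. We claim that the map
$A\mapsto J_A$ from $(S^2)^\ell$ to $\mathcal H$ is a submersion there. If $Y$
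is orthogonal to the image of its differential, then by
\eqref{eq:reproduce} the tangential gradient of $Y$ vanishes at every $A_i$.
The squared length of this gradient is $|\nabla Y|^2-(x\cdot\nabla Y)^2$, a
polynomial of degree at most $2d$. Its spherical mean is thus zero. Hence
$Y$ is constant on $S^2$, and $Y=0$.

It follows that the values $J_A$ cover a neighborhood of $0\in\mathcal H$.
Let $P\in\mathcal H$ be the polynomial of Lemma~\ref{lem:cubic} with its
constant term removed. For small $\eps>0$, choose $A$ with
$J_A(x)=\eps^{d+1/2}P(x/\eps)$. Then
\[
 \eps^{-d-1/2}\bigl(V(\eps x)-\ell\bigr)=P(x)+O(\eps^{1/2})
\]
in $C^2$ on compact sets, with $\ell$ fixed. For small $\eps$ this gives the
required critical points, since $d$ is of order $\ell^{1/2}$.

It remains to control the Voronoi diagram by small perturbations. First move
the sites within $S^2$ so that no four are coplanar. Next move $A_1$ slightly
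into the open unit ball. Then $A_1$ lies strictly inside the circumsphere of
any four other sites. This remains true after a last, smaller perturbation
to a regular configuration in general position. Every Delaunay tetrahedron
now has $A_1$ as a vertex, so the Delaunay triangulation is the cone over
the link of $A_1$. This link has $\ell-1$ vertices and embeds in a
two-sphere. By Euler's formula it has at most $6(\ell-1)$ simplices, so the
cone has fewer than $12\ell$. The Delaunay simplices correspond to the
Voronoi cells, and they include all active sets.
\end{proof}

\subsection{Exponents above the Coulomb value}

We now break circles of critical points by means of regular polygons. Write
$x_1+ix_2=\rho e^{i\phi}$. Suppose that the sites consist of points with
$\rho=0$ and at least one regular $m$-gon. Each $m$-gon is to be an orbit of
the rotation by $2\pi/m$ in $\phi$, with unit charges at the longitudes
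$2\pi k/m$. With the other coordinates fixed, $\rho>0$, and away from the
circles through the polygons,
\begin{equation}\label{eq:polygon}
 V|_{\phi=0}>V|_{\phi=\pi/m}.
\end{equation}
Indeed, for $a>b>0$ the binomial series shows that every Fourier coefficient
of $(a-b\cos\phi)^{-\alpha}$ is positive. Summation over a polygon keeps
exactly the frequencies divisible by $m$.

\begin{proposition}\label{prop:above}
For $\alpha>1/2$, there are regular configurations in $\R^3$ with $\ell$
arbitrarily large, $E\leq C\ell$, and
$a_\alpha^1,a_\alpha^2\geq c\ell^{1+1/(3\alpha+3)}$.
\end{proposition}

\begin{proof}
Write $z=x_3$. For large $m$, define $R,h,r>0$ by
\[
 R^{2\alpha+2}=(2\alpha-1)m,\qquad h^2=\frac{R^2}{2\alpha+2},\qquad r^2=R^2-h^2 .
\]
Take two $m$-gons with $\rho=r$ and $z=\pm h$. By symmetry, their potential
has no Taylor terms of degree one or three at the origin. By
\eqref{eq:hessian}, it equals a constant plus $\alpha\rho^2+\mathcal E$, where
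\[
 |\nabla\mathcal E|\leq C|x|^3/R^2,\qquad |D^2\mathcal E|\leq C|x|^2/R^2
 \qquad(|x|\leq R/2).
\]
Add unit charges at $(0,0,iD)$ for $|i|\leq k=\lfloor\eta R^{2/3}\rfloor$.
Then $\ell=2m+2k+1\leq3m$ for large $m$.

\emph{Critical points.} The model $F=\alpha\rho^2+(\rho^2+z^2)^{-\alpha}$ is
critical at $(\rho,z)=(1,0)$, with $F_{\rho\rho}>0>F_{zz}$. Near the circle
$\rho=1$, $z=iD$, the first and second derivatives of $V-F(\rho,z-iD)$ are
$O(D^{-2\alpha-1}+\eta^3D^3)$, uniformly in $i$ and in large $m$. Fix $D$
large and then $\eta$ small. For every $i$ and $\phi$, the function $V$ is
then strictly convex in $\rho$ and strictly concave in $z$ on a small fixed
square centered at $(1,iD)$. It has a unique critical point in this square,
which is interior and nondegenerate. The critical value
\[
 g_i(\phi)=\min_\rho\max_zV
\]
is smooth in $\phi$. By \eqref{eq:polygon}, it is larger at even multiples of
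$\pi/m$ than at odd ones.

These properties survive a small perturbation to a regular configuration.
Each $g_i$ then has at least $m$ local minima and $m$ local maxima. They
give critical points of $V$ of indices one and two, respectively. Thus
$a_\alpha^1,a_\alpha^2\geq(2k+1)m$, and $k$ is of order $m^{1/(3\alpha+3)}$.

\emph{Active sets.} By Lemma~\ref{lem:regular}, we may count before the
perturbation. Let $\sigma$ be active with witness $p$. It contains at most
two axis sites, and they are consecutive. Hence only $O(k)$ active sets
contain no polygon vertex.

Suppose that $\sigma$ contains a vertex. Then $p$ is off the axis, since
otherwise its distance to the site at the origin would be at most $h<r$. The
vertices in $\sigma$ therefore occupy at most two consecutive longitudes,
which leaves $O(m)$ choices for them. We claim that the axis part of
$\sigma$ is empty, is the origin alone, or contains one of the two end
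sites. This gives $E=O(m)$.

If $\sigma$ meets both polygons, then $p_3=0$ and the claim holds. Suppose
that it meets only the upper one, and that its axis part is nonempty and
contains no end site. Each of its axis sites has height within $D/2$ of
$p_3$, so $p_3=o(h)$. Write $p$ as a convex combination of the sites of
$\sigma$, with total weight $\mu$ on the vertices. Comparing heights gives
$\mu(h-p_3)\leq D/2$. The distance from $p$ to the axis is thus at most
$\mu r=O(D)$. So $p$ is within $O(D)$ of an axis site and at least $h/2$
from every vertex. This is impossible for large $m$. The lower polygon is
symmetric.
\end{proof}

\subsection{An unbounded number of maxima per charge}

\begin{proposition}\label{prop:manymax}
If $n>2\alpha+2>3$, then $a_\alpha^n/\ell$ is unbounded on regular
configurations of unit charges.
\end{proposition}

\begin{proof}
Use coordinates $(\rho e^{i\phi},z,w)\in\C\times\R\times\R^{n-3}$. Let $U_b$
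be the potential of the uniform probability measure on the $2(n-3)$ circles
given by $\rho=1$, $z=0$, and $w=\pm b$ times a coordinate vector. Put
\[
 W_b(x)=\int_\R U_b(x-te_3)\,dt,\qquad
 W_{b,h}(x)=h\sum_{k\in\Z}U_b(x-khe_3).
\]
Both converge because $2\alpha>1$. On $\rho\leq1/2$, all derivatives of the
integrand are integrable with uniform bounds. Poisson summation therefore
gives $W_{b,h}=W_b+O(h^N)$ there, uniformly in $C^2$, for every $N$.

Put $\beta=\alpha-1/2$ and $B=1+b^2$. On $w=0$, the function $W_b$ is a fixed
positive multiple of $f_B(\rho^2)$, where
\[
 f_B(s)=\frac1{2\pi}\int_0^{2\pi}(B+s-2\sqrt s\cos\phi)^{-\beta}d\phi
 =\sum_{k\geq0}\frac{(\beta)_{2k}}{k!^2}\,\frac{s^k}{(B+s)^{\beta+2k}}
\]
and $(\beta)_{2k}$ is the rising factorial. We find
$f_B'(0)=\beta B^{-\beta-2}(\beta+1-B)$. At $B=\beta+1$,
\[
 f_B''(0)=-\tfrac12\beta(\beta+1)B^{-\beta-4}(B+2)(B-1)<0 .
\]
For small $\eps$, choose $b=b(\eps)\to\sqrt\beta$ with
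$f_B'(0)=-\eps^2f_B''(0)$, and put $h=\sqrt\eps$. Then, for some $c_1>0$,
\[
 \eps^{-4}\bigl(W_{b,h}(\eps x)-W_b(0)\bigr)\longrightarrow
 F=c_1(2\rho^2-\rho^4)
\]
uniformly in $C^2$ on the infinite cylinder $\{\rho\leq2,\ w=0\}$.

We next check the $w$-directions. At $b=\sqrt\beta$ and $\rho=0$, $w=0$, the
Hessian of $W_b$ vanishes on $\C\times\R$. By symmetry it is scalar on
$\R^{n-3}$, and its trace is negative because $n>2\alpha+2$. Hence
$D_w^2W_{b,h}$ is uniformly negative definite on $\{\rho\leq2\eps,\ w=0\}$
for small $\eps$. Also $W_{b,h}$ is even in $w$.

Let $G(x)=\sum_{k\in\Z}|x-kDe_3|^{-2\alpha}$. For a large fixed $D$, its
restriction to $\rho=1$, $w=0$ has nondegenerate maxima at $z\in D\Z$. By
Lemma~\ref{lem:bott} and periodicity, fix $\delta>0$ so that $F+\delta G$ has
a nondegenerate maximum in $(\rho,z)$ near each $(1,kD)$. Add to $W_{b,h}$
charges $\delta\eps^{4+2\alpha}$ at the points $k\eps De_3$. Their potential
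$\eps^4\delta G(x/\eps)$ is even in $w$, with negative definite $w$-Hessian
at $w=0$. For small $\eps$, the total potential therefore has one circle of
local maxima in each height interval of length $D\eps$, with uniformly
negative definite normal Hessian.

Fix $\eps$ and delete all charge with $|z|>2Z$. As $Z\to\infty$, the deleted
potential tends to zero in $C^2$, uniformly on $|z|\leq Z$. For large $Z$ we
obtain $K=O(Z/\sqrt\eps)$ circles of equal charge, finitely many axis charges
of much smaller total, and $K'\geq Z/(D\eps)$ circles of maxima.

Multiply all charges so that each circle has charge $m$. Replace the circles
by $m$-gons as in \eqref{eq:polygon}, and round the axis charges to
integers. For large $m$, the total charge is $\ell\leq2Km$, and the normalized
potential is $C^2$-close to the previous one near the $K'$ circles. Near each
of them, maximize over a small ball in $(\rho,z,w)$ with $\phi$ fixed. The
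maximum is attained only in the interior, and by \eqref{eq:polygon} it is
larger at even multiples of $\pi/m$ than at odd ones. Both properties
survive splitting and a small perturbation to a regular configuration. Hence
$a_\alpha^n\geq K'm$, and $a_\alpha^n/\ell\geq K'/(2K)\geq c\eps^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Embed the configurations of Propositions~\ref{prop:coulomb}
and~\ref{prop:above} in $\R^n$, and apply Lemma~\ref{lem:regular} and
\eqref{eq:active}. The last assertion is Proposition~\ref{prop:manymax}.
\end{proof}

\section{The relative inequality with one effective cell}\label{sec:relative}

\begin{proposition}\label{prop:relative}
Let $1\leq d=\dim L<n$ and $K\geq1$. There is a regular configuration with
$(\sharp_L^0,\dots,\sharp_L^d)=(0,\dots,0,1)$ and $a_{\alpha,L}^j\geq K$ for
every $j\in\{0,\dots,d\}$ with $d-j<2\alpha+2$.
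\end{proposition}

\begin{proof}
Work in $L\times\R\subseteq\R^n$, with $L=\R^d$. For $1\leq q\leq d$ and
$q<2\alpha+2$, take the sites $(\pm e_i,b)$ with $i\leq q$. The restricted
potential is critical at the origin, with Hessian a positive multiple of
\[
 \frac{2\alpha+2}{1+b^2}\,\Pi_q-qI .
\]
For small $b>0$ this is nonsingular of index $d-q$. The single site $(0,b)$
gives index $d$. Copying along $L$ yields a finite set $X$ of sites of height
$b$, with $K$ nondegenerate restricted critical points of each required
index. Choose a cube $Q=[-R,R]^d$ containing $\pi_LX$.

We now hide $X$ behind a convex screen. Fix $\eta>0$ with
$\eta(2+dR^2)<b^2/2$, and take a small $h>0$ with $R/h\in\Z$. Add the sites
\[
 A_*=(0,\sqrt\eta\,),\qquad
 S_a=\bigl(a,\sqrt{\eta(2+|a|^2)}\,\bigr)\quad(a\in Q\cap h\Z^d).
\]
For small $h$, every point of $Q$ is at distance less than $b$ from some
$S_a$. No site of $X$ is therefore nearest to a point of $Q$. For $x\in Q$,
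\[
 |(x,0)-S_a|^2=(1+\eta)\Bigl|a-\frac x{1+\eta}\Bigr|^2
 +\frac{\eta|x|^2}{1+\eta}+2\eta .
\]
If $|x|^2<\eta$, then $A_*$ is the unique nearest site. If $|x|^2\geq\eta$ and
$S_a$ is nearest, then $|a-x/(1+\eta)|\leq h\sqrt d$. For small $h$ this gives
\[
 (a-x)\cdot x\leq-\frac{\eta|x|^2}{1+\eta}+h\sqrt d\,|x|<0 .
\]
The projection $a=0$ of $A_*$ also satisfies $(a-x)\cdot x<0$ when $x\neq0$.
So no nonzero $x\in Q$ lies in the convex hull of the projections of its
nearest sites. Every witness lies in $Q$, and hence $\{A_*\}$ is the only
active set.

Give each site of $X$ a large integer charge $M$. The screen does not depend
on $M$, so $M^{-1}V|_L$ tends in $C^2$ to the restricted potential of $X$. The
chosen critical points persist. Split the charges and apply
Lemma~\ref{lem:regular}. The cell of $A_*$ still contains $\pi_LA_*$, and no
other cell is effective relative to $L$.
\end{proof}

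\section{A quadratic count for unequal charges}\label{sec:quadratic}

We realize $H_{2m-1,m}$ with $2m^2$ charges. Each further charge after the
first will add two critical points near every one of its critical lines.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Put $d=2m-1$ and $H=H_{d,m}$. Let $t_1,\dots,t_m\in(-1,1)$ and
$w_1,\dots,w_m>0$ be the Gauss--Legendre nodes and weights. This quadrature
is exact up to degree $d$. At the point of $S^2$ with height $t_i$ and
longitude $\pi s/m$, for $0\leq s<2m$, put the charge
\[
 w_i+\eta\,\frac{(-1)^s(1-t_i^2)^{-m/2}}{\prod_{l\neq i}(t_i-t_l)} .
\]
These $2m^2$ charges are positive for small $\eta>0$.

We compute their moments against the spherical harmonics
$(1-t^2)^{\mu/2}P_k^{(\mu)}(t)\cos\mu\phi$ and their sine counterparts, for
$1\leq k\leq d$ and $0\leq\mu\leq k$. After summation over $s$, the terms
$w_i$ contribute only for $\mu=0$, and then give zero by exactness of the
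quadrature. The alternating terms contribute only to the cosine with
$\mu=m$. They give a nonzero multiple of the divided difference of
$P_k^{(m)}$ at $t_1,\dots,t_m$. Since $P_k^{(m)}$ has degree $k-m$, this
vanishes for $k<d$ and is nonzero for $k=d$. By the weighted form of
\eqref{eq:reproduce}, the potential is a constant plus
$c_1H+O(|x|^{d+1})$, with $c_1\neq0$. Dilate the configuration and multiply
its charges by a suitable positive constant. The potentials then converge,
modulo constants and in $C^2$ on compact sets, to $F=c_1H$.

Choose a unit vector $e$ that is neither parallel nor orthogonal to any of
the $m(m-1)$ lines in Lemma~\ref{lem:lines}. Let $G$ be the potential of
charges $\Lambda^i$ at the points $\Lambda^ie$, for $1\leq i\leq M$. Each
line has a unit direction $u$ with $b=u\cdot e\in(0,1)$, and
\[
 G(tu)=\sum_{i=1}^M\psi(\Lambda^{-i}t),\qquad \psi(t)=(1-2bt+t^2)^{-1/2}.
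\]
As $\Lambda\to\infty$, we have, in $C^2$ on compact subsets of $\tau>0$,
\begin{align*}
 G(\Lambda^i\tau u)-(M-i)&\longrightarrow\psi(\tau)&&(1\leq i\leq M),\\
 \Lambda^{1/2}\bigl(G(\Lambda^{i+1/2}\tau u)-(M-i)\bigr)
 &\longrightarrow\tau^{-1}+b\tau&&(1\leq i<M).
\end{align*}
The first limit has a nondegenerate maximum at $\tau=b$. The second has a
nondegenerate minimum at $\tau=b^{-1/2}$. For a large fixed $\Lambda$, the
restriction of $G$ to each line thus has at least $2M-1$ nondegenerate
critical points other than the origin.

By Lemma~\ref{lem:bott}, for a small fixed $\delta>0$ the function
$F+\delta G$ has at least $m(m-1)(2M-1)$ nondegenerate critical points. They
persist when $F$ is replaced by a sufficiently close potential of $2m^2$
charges. Lemma~\ref{lem:regular} then makes the potential Morse. For the last
assertion, take $m=\lfloor\sqrt\ell/2\rfloor$ and $M=\ell-2m^2$.
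\end{proof}

\section{What survives of the conjecture}\label{sec:survive}

The next statement extends the exclusion of the extreme indices
in~\cite[Section~5]{Duan} to intermediate ones.

\begin{proposition}\label{prop:exclude}
For positive charges, $a_\alpha^j=0$ unless $j$ is admissible, and
$a_{\alpha,L}^j=0$ unless $\dim L-j<2\alpha+2$.
\end{proposition}

\begin{proof}
By \eqref{eq:hessian}, the Hessian is a positive multiple of
$(2\alpha+2)T-I$, where $T$ is positive semidefinite of trace one. Fewer than
$2\alpha+2$ eigenvalues of $T$ exceed $1/(2\alpha+2)$. So the Hessian, and
its restriction to any subspace, has fewer than $2\alpha+2$ positive
eigenvalues. If the full Hessian is negative definite, taking the trace
gives $n>2\alpha+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(iii)}]
Proposition~\ref{prop:exclude} gives the vanishing statements. The rest of
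(i) follows from Lemma~\ref{lem:chain} and Propositions~\ref{prop:chain}
and~\ref{prop:maxima}. The rest of (iii) is Proposition~\ref{prop:relative}.
\end{proof}

The restrictions on dimension are necessary. For $n=1$, strict convexity
between the sites gives $a_\alpha^0=\ell-1=\sharp^0$ and $a_\alpha^1=0$. For
$\dim L=0$, the relative inequality holds by~\cite[Theorem~1.1]{Duan}.

\section{Summary and limitations}

\begin{center}
\begin{tabularx}{0.96\linewidth}{@{}>{\raggedright\arraybackslash}p{0.31\linewidth}>{\raggedright\arraybackslash}X@{}}
\toprule
Construction & Conclusion\\
\midrule
Monotone chains & Every admissible $j<n$ fails, with minimal Voronoi counts.\\
Closed screw & The index $n$ fails whenever it is admissible.\\
Designs and polygons & For $n\geq3$ and $\alpha\geq1/2$, no constant multiple of $\sum_j\sharp^j$ bounds the number of critical points.\\
Convex screen & No function of the relative Voronoi counts bounds an attainable relative index.\\
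Critical lines and graded charges & Positive Coulomb charges can have $(1/4-o(1))\ell^2$ equilibria.\\
\bottomrule
\end{tabularx}
\end{center}

The inequalities \eqref{eq:conj}, and their versions with an additive
constant, are now decided for every exponent, dimension, and index. For
$\alpha\geq1/2$, we do not decide whether a multiplicative constant suffices
when $(n,j)=(2,1)$, or when $\alpha=1/2$ and $j=n\geq4$. In both cases
$\ell-1\leq\sharp^j\leq3\ell$, so the question is whether
$a_\alpha^j=O(\ell)$; the constant would have to exceed one. For
$\alpha<1/2$, outside the range of the conjecture, we also leave the
multiplicative question open in the indices $n-1$ and $n$. The growth
exponents in Theorems~\ref{thm:main}(ii) and~\ref{thm:quadratic} are not
claimed to be optimal.

\begin{thebibliography}{9}

\bibitem{ABK}
P.~Arathoon, G.~Ball, and M.~D. Kvalheim,
\emph{The Maxwell conjecture is false}, arXiv:2607.27197 (2026).

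\bibitem{BKLNZ}
G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov, and D.~Zakharov,
\emph{Estimating the number of real zeros of linear combinations of radicals
of polynomials}, arXiv:2609.02871 (2026).

\bibitem{BRV}
A.~Bondarenko, D.~Radchenko, and M.~Viazovska,
\emph{Optimal asymptotic bounds for spherical designs},
Ann. of Math. (2) \textbf{178} (2013), 443--452.

\bibitem{Duan}
X.~Duan, \emph{Counterexamples to GNS Conjecture 1.8},
arXiv:2609.09637 (2026).

\bibitem{EFO}
H.~Edelsbrunner, C.~Fillmore, and G.~Oliveira,
\emph{Counting equilibria of the electrostatic potential},
Proc. Lond. Math. Soc. \textbf{132} (2026), e70163.

\bibitem{EP}
A.~Enciso and D.~Peralta-Salas,
\emph{The finiteness conjecture for equilibria of electric fields generated
by point charges of one sign}, arXiv:2609.03965 (2026).

\bibitem{GNS}
A.~Gabrielov, D.~Novikov, and B.~Shapiro, \emph{Mystery of point charges},
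Proc. Lond. Math. Soc. (3) \textbf{95} (2007), 443--472.

\bibitem{MC}
M.~Morse and S.~S. Cairns,
\emph{Critical Point Theory in Global Analysis and Differential Topology},
Academic Press, New York, 1969.

\bibitem{DLMF}
F.~W.~J. Olver et al. (eds.),
\emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
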